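\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SC}{\mathscr{C}}
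\newcommand{\SI}{\mathscr{I}}
\newcommand{\SQ}{\mathscr{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\HO}{\mathrm{H}}
\newcommand{\HBM}{\mathrm{H}^{\mathrm{BM}}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\pD}{{}^{\mathfrak p}\mathcal{D}}
\newcommand{\pj}{{}^{\mathfrak p}\!j}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\title{BPS algebras of $2$-Calabi--Yau categories over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sheaf-theoretic cohomological Hall algebra of a $2$-Calabi--Yau Abelian category with coefficients in $\Z$ or in an arbitrary field. For every such category with a good moduli space, we prove that its integral perverse cohomology sheaves are torsion-free and vanish in odd degrees. For totally negative categories we prove an integral freeness theorem: the graded algebra associated to the augmentation ideal of the BPS algebra is freely generated by the costandard extension of the constant sheaf from the locus of simple objects.

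We also determine exactly when the BPS algebra itself is free. This happens if and only if the characteristic divides none of the numbers $\sum_{i<j}(S_i,S_j)$ attached to non-simple semisimple objects $\bigoplus_i S_i$, and the generators are then intersection complexes. The freeness theorem of Davison, Hennecart and Schlegel Mejia is the case of characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Modules over preprojective algebras, local systems and semistable Higgs bundles on a compact Riemann surface, and semistable sheaves on a symplectic surface all form $2$-Calabi--Yau (2CY) Abelian categories. Let $\CC$ be such a category, with Euler form $(-,-)$, and let $\JH\colon\FM\to\CM$ be the good moduli space of its stack of objects. For a coefficient ring $R$, the \emph{relative cohomological Hall algebra} is the complex $\SA_R$ on $\CM$ given on the component of class $a$ by
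\[
\SA_{R,a}=\JH_*(\BD R_{\FM_a})[(a,a)].
\]
It has a product for the convolution $\CF\boxdot\CF'=\oplus_*(\CF\boxtimes\CF')$ and lies in nonnegative perverse degrees. The perverse sheaf $\SB_R=\pH^0(\SA_R)$ is the \emph{BPS algebra}.

The category is \emph{totally negative} if $(M,N)<0$ for all nonzero objects $M,N$. Davison, Hennecart and Schlegel Mejia proved that $\SB_\Q$ is then freely generated by the intersection complexes of the components of $\CM$ containing a simple object \cite[Theorem 1.4]{DHS22}. They deduced a PBW theorem for $\SA_\Q$. In \cite{DHS23} they treated all 2CY categories, for which the free algebra becomes half of the enveloping algebra of a generalised Kac--Moody algebra. The PBW theorem has since been extended to $0$-shifted symplectic stacks \cite{BDINKP,HK}, and the product on the total perverse cohomology of $\SA_\Q$ was determined in \cite{HJ}. These results have rational coefficients and rest on purity and the decomposition theorem, as in \cite{Dav}.

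Over $\Z$ those tools are lost, and the statement has to change. Consider the sum of two non-isomorphic simple objects with $\dim\Ext^1=n\geq2$. Near this point and up to a smooth factor, $\CM$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_n$, and $\SB_R$ is the sum of a skyscraper sheaf and the direct image of the shifted constant sheaf on $T^*\mathbf{P}^{n-1}$. The zero section has self-intersection $\pm n$, so the intersection complex is not a summand in characteristics dividing $n$. In this paper we find the form of the freeness theorem that holds for all coefficients.

\subsection{The main results}
Let $R$ be $\Z$ or a field. The standing assumptions on $\CC$ are those of \cite{DHS22}, recalled in \S\ref{sec:setup}.

\subsubsection{Evenness of the relative Hall algebra}
The first theorem needs no negativity.

\begin{theorem}[see \S\ref{sec:evenproof}]\label{thm:even}
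Let $\CC$ be any 2CY category. Then $\pH^n(\SA_R)=0$ for all odd $n$. The perverse sheaves $\pH^n(\SA_\Z)$ are torsion-free, and $\pH^n(\SA_\Z)\otimes k\cong\pH^n(\SA_k)$ for every field $k$.
\end{theorem}

So every perverse sheaf in the PBW decomposition of \cite{DHS23} has a canonical lattice, whose reductions compute the modular theory.

\subsubsection{Freeness over the integers}
Let $j\colon\CM^s\to\CM$ be the inclusion of the smooth open locus of simple objects. We define the \emph{costandard sheaf} and the augmentation ideal by
\[
\nabla_R=\pH^0\big(j_*R_{\CM^s}[\dim\CM^s]\big),\qquad \SI_R=\bigoplus_{a\neq0}\SB_{R,a}.
\]
The restriction of $\SB_R$ to $\CM^s$ is the shifted constant sheaf, so adjunction gives $\epsilon\colon\SI_R\to\nabla_R$. We write $\Free(\CF)=\bigoplus_{r\geq0}\CF^{\boxdot r}$.

\begin{theorem}[see \S\ref{sec:free}]\label{thm:free}
Let $\CC$ be totally negative. Then $\epsilon$ is surjective with kernel $\SI_R^2$, and multiplication induces an isomorphism of algebras in perverse sheaves
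\[
\Free(\nabla_R)\xrightarrow{\ \sim\ }\bigoplus_{r\geq0}\SI_R^r/\SI_R^{r+1}.
\]
Moreover $\nabla_\Z$ is torsion-free and $\nabla_\Z\otimes k\cong\nabla_k$ for every field $k$.
\end{theorem}

\subsubsection{The characteristics in which the BPS algebra is free}
For a semisimple object $x=S_1\oplus\dots\oplus S_r$, with the $S_i$ simple and repetitions allowed, put
\[
n(x)=-\sum_{i<j}(S_i,S_j).
\]
If $\CC$ is totally negative and $r\geq2$, this is a positive integer. Let $\IC_k\subseteq\nabla_k$ be the intermediate extension of $k_{\CM^s}[\dim\CM^s]$.

\begin{theorem}[see \S\ref{sec:primes}]\label{thm:primes}
Let $\CC$ be totally negative and let $k$ be a field. Let $\Gamma\subseteq\pi_0(\CM)$ be a set of classes such that $b+c\in\Gamma$ implies $b,c\in\Gamma$. The following are equivalent.
\begin{enumerate}
\item $n(x)\neq0$ in $k$ for every semisimple $x$ of length at least two with class in $\Gamma$.
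\item $\nabla_{k,a}=\IC_{k,a}$ for every $a\in\Gamma$.
\item In the degrees belonging to $\Gamma$, the algebra $\SB_k$ is freely generated by $\IC_k$.
\item In the degrees belonging to $\Gamma$, the algebra $\SB_k$ is freely generated by some perverse sheaf.
\end{enumerate}
\end{theorem}

Thus the associated graded cannot be removed from Theorem~\ref{thm:free}. Condition (1) always holds in characteristic zero, so we also obtain a proof of \cite[Theorem 1.4]{DHS22} for perverse sheaves that uses no Hodge theory.

\begin{example}
Take local systems, or semistable Higgs bundles of degree zero, on a curve of genus $g\geq2$. There are simple objects of every rank, and $n(x)=(2g-2)\sum_{i<j}r_ir_j$, where $r_i$ is the rank of $S_i$. In ranks at most $2$, freeness fails exactly at the primes dividing $2g-2$. One has to add the prime $3$ in rank $3$, then $5$ in rank $4$, $7$ in rank $5$, and $11$ and $13$ in rank $6$.
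\end{example}

For categories that are not totally negative, Theorem~\ref{thm:even} shows that $\SB_\Z$ is a flat integral form of the algebra described in \cite{DHS23}. We do not obtain generators and relations for that form. Nor do we claim that the complex $\SA_\Z$ splits.

\subsection{Methods and related work}
As in \cite{DHS22}, everything is reduced to preprojective algebras by the local neighbourhood theorem. Theorem~\ref{thm:even} is proved by hyperbolic localisation \cite{Bra} for a torus scaling the arrows. Such torus actions lead to covering quivers, a familiar device for quiver moduli \cite{Wei}. We apply it to the whole stack, using the Kempf--Hesselink stratification.

For dimension vectors with all entries equal to one, the moduli spaces are hypertoric, and the closest earlier work is that of Braden and Mautner \cite{BM}. They show that the sheaves coming from hypertoric resolutions are tilting in every characteristic. Our treatment of this case in \S\ref{sec:thin} uses weight functors in the manner of \cite{MV,BM}. The intersection forms in \S\ref{sec:primes} were computed by Hausel and Swartz \cite{HS}, and Lemma~\ref{lem:det} also follows from the determinant formula of Schechtman and Varchenko \cite{SV}. For other dimension vectors we combine Theorem~\ref{thm:even} with a dimension estimate of Crawley-Boevey \cite{CB}. Adding generic flags, as we do in \S\ref{sec:repeated}, goes back to work such as \cite{HLRV}.

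\subsection{Conventions and notations}
\begin{itemize}
\item Varieties and stacks are over $\C$, and all functors, including $\otimes$, are derived. The letter $k$ denotes a field. We often omit the coefficients.
\item For an open inclusion $j$ we write $\pj_*=\pH^0j_*$ and $\pj_!=\pH^0j_!$.
\item A complex is \emph{even} if its \emph{perverse} cohomology vanishes in odd degrees. Even complexes are closed under extensions.
\item A perverse sheaf over $\Z$ is \emph{torsion-free} if every prime acts on it by a monomorphism. If every prime acts by an epimorphism, the sheaf is zero, as one sees at a generic point of its support.
\end{itemize}

\section{Moduli of objects in $2$-Calabi--Yau categories}

\subsection{Geometric setup}\label{sec:setup}
A \emph{2CY category} is a finite length Abelian category $\CC$ satisfying Assumptions 1--5 and 7 of \cite[\S\S5, 7]{DHS22}. We use the following features.

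The components of $\FM$ are global quotient stacks. The closed points of $\CM$ are the semisimple objects, and $\oplus\colon\CM\times\CM\to\CM$ is finite. The Ext groups, taken in the ambient dg category, lie in degrees $0,1,2$ and satisfy $\Ext^i(M,N)\cong\Ext^{2-i}(N,M)^*$. For a simple object $S$ we write $\dim\Ext^1(S,S)=2g(S)$, so that $(S,S)=2-2g(S)$. Total negativity means that $g(S)\geq2$ and $\Ext^1(S,S')\neq0$ for all simple $S,S'$.

For a quiver $Q$ and a dimension vector $d$, let $V=V_d$ be the representation space of the doubled quiver, let $G=\mathrm{GL}_d$, and let $\mu\colon V\to\Fg$ be the moment map. The stack of $d$-dimensional modules over the preprojective algebra $\Pi_Q$ is $\mu^{-1}(0)/G$. Its virtual dimension is
\[
v=-(d,d)=\dim V-2\dim G.
\]
The $\Pi_Q$-modules form a 2CY category, and so do the semistable modules of a fixed slope \cite[\S9.3]{DHS22}. The moduli space of semistable modules is projective over that of all modules. We call $d$ \emph{thin} if all $d_i\leq1$.

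\begin{theorem}[{\cite[Theorem 5.11]{Dav}, \cite[\S5.4]{DHS22}}]\label{thm:local}
Let $x=\bigoplus_iS_i^{\oplus m_i}\in\CM$, with the $S_i$ simple and pairwise non-isomorphic. Let $Q$ be a quiver whose double has $\dim\Ext^1(S_i,S_j)$ arrows from $i$ to $j$. Over an analytic neighbourhood of $x$, the morphism $\JH$ is isomorphic to the corresponding morphism for $m$-dimensional $\Pi_Q$-modules over a neighbourhood of $0$. Moreover $(x,x)=(m,m)$.
\end{theorem}

We call this the \emph{local model} at $x$. It is totally negative if $\CC$ is.

\subsection{Strata and costalks}
We stratify $\CM$ by the connected components of the loci on which the multiset of multiplicities $m_i$ is constant. In the local model the stratum through $0$ is $V^G$, the space of representations in which loops act by scalars and other arrows by zero. It splits off as a direct factor of both the stack and the moduli space. Hence the strata are smooth, the stratification is locally a product along them, and the stratum through $x$ has dimension $s(x)=2\sum_ig(S_i)$. From now on \emph{constructible} refers to this stratification. The complexes $\SA$ and $\nabla$ are constructible, as are their perverse cohomology sheaves and the subquotients of these.

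Put $\HO^n_x(\CF)=\HO^{n+s(x)}(i_x^!\CF)$. For constructible $\CF$ we have the following standard facts.
\begin{enumerate}
\item[(F1)] $\CF\in\pD^{\geq c}$ if and only if $\HO^n_x(\CF)=0$ for all $x$ and all $n<c$.
\item[(F2)] If $\CF$ is perverse and the stratum of $x$ is open in its support, then $\HO^0_x(\CF)\neq0$.
\item[(F3)] Let $\CF$ be perverse and let $j$ be the inclusion of an open union of strata. Then $\CF=\pj_*j^*\CF$ if and only if $\HO^0_x(\CF)=\HO^1_x(\CF)=0$ at every point $x$ of the complement.
\end{enumerate}
Over a field, $\boxdot$ is exact and the K\"unneth formula reads
\begin{equation}\label{eq:kunneth}
\HO^n_x(\CF_1\boxdot\dots\boxdot\CF_r)=\bigoplus_{x=y_1\oplus\dots\oplus y_r}\ \bigoplus_{n_1+\dots+n_r=n-e}\ \bigotimes_t\HO^{n_t}_{y_t}(\CF_t),\qquad e=\sum_ts(y_t)-s(x).
\end{equation}
Here $e=0$ if no two of the $y_t$ share a simple summand. Otherwise $e\geq4$, provided that $\CC$ is totally negative.

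\subsection{The Hall product}
The product on $\SA$ comes from the correspondence $\FM\times\FM\xleftarrow{q}\mathfrak{Exact}\xrightarrow{p}\FM$, in which we take the first factor to be the subobject. It is the virtual pullback along $q$ followed by the pushforward along the proper map $p$. The construction in \cite[\S\S4, 7]{DHS22} uses only smooth pullback, the Gysin map of a section of a vector bundle, and adjunction. So it makes sense over $R$, and it commutes with extension of scalars, with restriction to open substacks, and with taking costalks on $\CM$. Where $\Ext^2$ vanishes, $q$ is smooth and the virtual pullback is the smooth pullback. Associativity over $\Q$ is part of the assumptions. We deduce associativity of $\SB_R$ in \S\ref{sec:evenproof}.

\subsection{The fibres of the good moduli space}
For $x=\bigoplus_iS_i^{\oplus m_i}$ as above, put $\FM_x=\JH^{-1}(x)$ and $D(x)=-\frac12(x,x)-\sum_ig(S_i)$. Base change gives
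\begin{equation}\label{eq:costalk}
\HO^n_x(\SA)=\HBM_{2D(x)-n}(\FM_x).
\end{equation}
The next estimate is due to Crawley-Boevey \cite[\S6]{CB}. We include the argument since we need the error term.

\begin{lemma}\label{lem:dim}
We have $\dim\FM_x\leq D(x)$. If $\CC$ is totally negative and some $m_i\geq2$, then $\dim\FM_x\leq D(x)-1$.
\end{lemma}

\begin{proof}
Working from the top, give each $M\in\FM_x$ a filtration $0=M_0\subset\dots\subset M_l=M$ with $M_t/M_{t-1}\cong T_t^{\oplus c_t}$, where $T_t$ is simple and $c_t=\dim\Hom(M_t,T_t)>0$. Put $z_t=\dim\Hom(M_{t-1},T_t)$. If $g(T_t)=0$, then $z_t=0$. In general $z_t\leq c_{t'}$, where $t'<t$ is the last index with $T_{t'}\cong T_t$, and $z_t=0$ if there is no such index.

By duality, the stack of extensions of $M''$ by $M'$ has dimension $\dim\Hom(M',M'')-(M',M'')$. So the objects with a given sequence $(T_t,c_t)$ and given $z_t$ form a set of dimension at most
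\[
\sum_t\big(-c_t^2+c_tz_t-c_t(T_t,M_{t-1})\big)=-\tfrac12(x,x)+\sum_t\big(c_tz_t-g(T_t)c_t^2\big).
\]
Simple objects with $g=0$ contribute zero to the last sum. Fix $S_i$ with $g=g(S_i)\geq1$, and let $b_1,\dots,b_u$ be the successive $c_t$ with $T_t\cong S_i$. Since $\sum b_hb_{h+1}\leq\sum b_h^2-1$, its contribution is at most
\[
-1-(g-1)\sum b_h^2\leq-g-(g-1)(m_i-1).\qedhere
\]
\end{proof}

In particular $\SA\in\pD^{\geq0}$, and $\HO^n_x(\SB)\to\HO^n_x(\SA)$ is bijective for $n=0$ and injective for $n=1$. So in a totally negative category
\begin{equation}\label{eq:repeated}
\HO^0_x(\SB)=\HO^1_x(\SB)=0\quad\text{if $x$ has a repeated simple summand.}
\end{equation}

\begin{lemma}\label{lem:hecke}
Let $\CC$ be totally negative. Let $x=y\oplus S$, where $y\neq0$ and the simple object $S$ does not occur in $y$. For an irreducible closed substack $C\subseteq\FM_y$, let $C*S\subseteq\FM_x$ be the locus of extensions $0\to M'\to M\to S\to0$ with $M'\in C$.
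\begin{enumerate}
\item The locus $C*S$ is closed and irreducible, and $D(x)-\dim(C*S)=D(y)-\dim C$. The Hall product of the fundamental classes $[C]$ and $[\FM_S]$ is $[C*S]$.
\item For generic $M\in C*S$ the extension is non-split, and $S$ is the only simple quotient of $M$ having multiplicity one in $x$. In particular $C*S$ determines $S$ and $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(S,M')=\Ext^2(S,M')=0$. So the extensions form a vector bundle of rank $-(S,y)>0$ over $C\times\FM_S$, and $\dim\FM_S=-1$. The subobject $M'$ is determined by $M$, so $p$ maps this bundle bijectively onto $C*S$, preserving automorphism groups. As $D(x)=D(y)-(S,y)-1$, this proves (1).

Let $S'$ have multiplicity one in $y$. A surjection $M'\to S'$ is unique up to a scalar. It extends to $M$ exactly when the extension class dies in $\Ext^1(S,S')\neq0$. The map $\Ext^1(S,M')\to\Ext^1(S,S')$ is onto, because $\Ext^2(S,-)$ vanishes on the kernel of $M'\to S'$. So a generic class survives.
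\end{proof}

\begin{corollary}\label{cor:basis}
Let $\CC$ be totally negative, and let $x$ be a sum of $r$ pairwise non-isomorphic simple objects $S_i$. The $r!$ ordered products of the classes $[\FM_{S_i}]$ form an $R$-basis of $\HO^0_x(\SB_R)$.
\end{corollary}

\begin{proof}
Every object has a simple quotient. By Lemma~\ref{lem:hecke} and induction on $r$, these products are the fundamental classes of the distinct irreducible components of $\FM_x$, each of dimension $D(x)$.
\end{proof}

\section{Evenness of the relative Hall algebra}

Until the proof of Theorem~\ref{thm:even} in \S\ref{sec:evenproof}, the coefficients are a field $k$, and $\FM\to\CM$ is the stack of $d$-dimensional $\Pi_Q$-modules for an arbitrary quiver $Q$.

\subsection{Instability strata}
Choose an integer $w_\alpha$ for each arrow $\alpha$ of $Q$. Let $K=\C^*$ act on $V$ with weight $w_\alpha$ on $\alpha$ and $-w_\alpha$ on $\alpha^*$. This action commutes with $G$ and preserves the symplectic form and $\mu$. Let $\CM^0\subseteq\CM$ be the fixed locus. Let $i^\pm\colon\CM^\pm\to\CM$ be the attracting and repelling loci, with limit maps $\pi^\pm\colon\CM^\pm\to\CM^0$, and put $\FM^+=\JH^{-1}(\CM^+)$.

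We recall the Kempf--Hesselink stratification \cite[\S2]{Hos}, \cite[\S\S12--13]{Kir}. Let $\chi$ be a character of $G\times K$, and give cocharacters $\lambda=(\lambda_G,\lambda_K)$ the standard Euclidean norm. The $\chi$-unstable locus of $V$ is a finite union of locally closed strata, which can be ordered so that initial unions are closed. Each has the form $G\times_{P_\lambda}Y_\lambda$, where $P_\lambda\subseteq G$ is the parabolic subgroup of $\lambda_G$, with Levi subgroup $L_\lambda$. The set $Y_\lambda$ is the preimage, under the projection $V^{\lambda\geq0}\to V^\lambda$, of the semistable locus for the character $\|\lambda\|^2\chi-\langle\chi,\lambda\rangle\lambda^*$ of $L_\lambda\times K$. The stabiliser in $G$ of a point of $Y_\lambda$ lies in $P_\lambda$. We use two cases.
\begin{enumerate}
\item[(a)] The character $\chi$ is the inverse of the projection to $K$. A point is unstable exactly when its image in $V/\!\!/G$ has a limit under $K$. So we obtain a stratification of $\FM^+$, and $\lambda_K>0$ for every stratum.
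\item[(b)] All $w_\alpha$ vanish and $\chi$ is a character of $G$. Adding the semistable locus, with $\lambda$ trivial, we obtain the Harder--Narasimhan stratification of $\FM$ \cite{Hos}.
\end{enumerate}
Write $\FS_\lambda=(Y_\lambda\cap\mu^{-1}(0))/P_\lambda$ for the resulting strata.

The space $V^\lambda$ is the doubled representation space of a quiver $Q_\lambda$, whose vertices are the weight spaces of $\lambda_G$ in the spaces $\C^{d_i}$, and $L_\lambda$ is its gauge group. The semistability above is semistability for the restriction $\theta_\lambda$ of the character to $L_\lambda$. Indeed, in case (a) the group $L_\lambda\times K$ is generated by $L_\lambda$ and the image of $\lambda$, and the latter acts trivially on $V^\lambda$ and lies in the kernel of the character. In that case $\theta_\lambda$ is a nonzero multiple of $\lambda_G^*$.

Let $\FZ_\lambda$ be the stack of $\theta_\lambda$-semistable $\Pi_{Q_\lambda}$-modules of the given dimension. Let $v_\lambda$ be its virtual dimension, $\mathcal Z_\lambda$ its good moduli space, and $\SA_\lambda$ its Hall algebra complex on $\mathcal Z_\lambda$. Forgetting the grading gives a map $V^\lambda/\!\!/L_\lambda\to V/\!\!/G$. This is finite, since it is equivariant for scaling and its zero fibre is the origin. It induces a proper map $\nu_\lambda\colon\mathcal Z_\lambda\to\CM^0$.

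\begin{lemma}\label{lem:strata}
The projection $\FS_\lambda\to\FZ_\lambda$ is smooth of relative dimension $(v-v_\lambda)/2$, and the direct image of $(\BD k_{\FS_\lambda})[-v]$ along $\pi^+\circ\JH$ is $\nu_{\lambda*}\SA_\lambda$.
\end{lemma}

\begin{proof}
Superscripts denote $\lambda$-weight spaces. Write a point of $Y_\lambda$ as $z+\sum_{n>0}y_n$, with $z\in V^\lambda$ and $y_n\in V^n$. For $n>0$, the component of $\mu$ in $\Fg^n$ is $d\mu_z(y_n)$ plus a function of $y_1,\dots,y_{n-1}$. The map $d\mu_z\colon V^n\to\Fg^n$ is the transpose of the infinitesimal action $\Fg^{-n}\to V^{-n}$ at $z$. This is injective, since the stabiliser of $z$ lies in $P_\lambda$.

Solving the equations in order exhibits $Y_\lambda\cap\mu^{-1}(0)$ as a tower of affine bundles over its $\lambda$-fixed part, of total rank $\dim V^{>0}-\dim\Fg^{>0}$. After dividing by $P_\lambda$, the fibres of $\FS_\lambda\to\FZ_\lambda$ are quotients of affine spaces by unipotent groups. Their dimension is $\dim V^{>0}-2\dim\Fg^{>0}=(v-v_\lambda)/2$. Hence $(\BD k_{\FS_\lambda})[-v]$ pushes forward to $(\BD k_{\FZ_\lambda})[-v_\lambda]$. Finally, $\pi^+\circ\JH$ factors through $\FZ_\lambda$, because $\lambda$ acts on $\CM$ through $\lambda_K$.
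\end{proof}

\subsection{Two exact functors}
Let $h=\pi^+_*(i^+)^!$. For $K$-equivariant complexes, Braden's theorem \cite{Bra} gives $h\cong\pi^-_!(i^-)^*$. It holds for any coefficients, as used in \cite{MV}, and applies to $\CM$ after a closed equivariant embedding in a vector space.

Call a morphism $f\colon\mathfrak Y\to B$ to a variety \emph{$u$-bounded} if $\dim(\mathfrak Y\times_B\mathfrak Y)\leq u$. Equivalently, for each $e$ the locus of points whose fibre has dimension $e$ has dimension at most $u-2e$. This property passes to substacks and finite unions, and survives composition with a finite map $B\to B'$. Bounds add under products. If $\mathfrak Y$ is a variety and $\mathcal L$ is a local system on it, then $u$-boundedness gives $f_!\mathcal L[u]\in\pD^{\leq0}$. Lemma~\ref{lem:dim} says that $\JH$ is $v$-bounded.

\begin{lemma}\label{lem:exact}
In case (a), $\FM^+\to\CM^0$ is $v$-bounded and $h$ is t-exact on $K$-equivariant constructible complexes. In both cases, $\nu_{\lambda*}$ is t-exact on constructible complexes.
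\end{lemma}

\begin{proof}
The stack $\FZ_\lambda$ is open in the stack of all $\Pi_{Q_\lambda}$-modules, so $\FZ_\lambda\to\CM^0$ is $v_\lambda$-bounded. By Lemma~\ref{lem:strata}, each $\FS_\lambda\to\CM^0$ is $v$-bounded. This gives the first claim.

Over the simple objects of any dimension vector $b$, the stack is a $\C^*$-gerbe over a smooth variety of dimension $2-(b,b)$. Removing the gerbe, we see that $\CM^s_b\cap\CM_b^+\to\CM^0_b$ is $(\dim\CM_b^s)$-bounded. In the same way, the map from a moduli space of stable modules to the affine quotient is bounded by the dimension of its source.

Every stratum $T$ is the image of an open subset of a product of such spaces, of the same dimension, under a map $(y_t)\mapsto\bigoplus y_t^{\oplus m_t}$. The same formula defines a finite $K$-equivariant map of affine quotients. In particular a direct sum lies in $\CM^+$ only if its summands do. Hence $T\cap\CM^+\to\CM^0$ is $(\dim T)$-bounded for every stratum $T$ of $\CM$, and likewise for $\CM^-$. Also $T\to\CM^0$ is $(\dim T)$-bounded for every stratum $T$ of $\mathcal Z_\lambda$.

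It follows that $\pi^\pm_!(i^\pm)^*$ and $\nu_{\lambda!}$ are right t-exact on constructible complexes. Their Verdier duals are left t-exact. Braden's theorem and the properness of $\nu_\lambda$ finish the proof.
\end{proof}

\subsection{The induction}\label{sec:evenproof}

\begin{proposition}\label{prop:even}
For every quiver and dimension vector, $\SA_{k,d}$ is even.
\end{proposition}

\begin{proof}
We induct on $\dim V$. If $V=0$, then $\SA=\HO^*(\mathrm BG,k)$, which is even. Otherwise choose weights $w_\alpha$ for which $K$ acts nontrivially on $V$, and use case (a).

Consider a closed point of $\FZ_\lambda$ with stabiliser $H$. Comparing virtual dimensions shows that its local model has a representation space of dimension $\dim V^\lambda-2\dim(L_\lambda/H)$. This is less than $\dim V$. Indeed, if $\lambda_G$ is trivial, then $V^\lambda=V^K\neq V$. If it is not, then $\theta_\lambda$ is a nontrivial character of the connected group $L_\lambda$, so no semistable point is fixed by $L_\lambda$.

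By induction every $\SA_\lambda$ is even. By Lemma~\ref{lem:strata}, $h(\SA)$ is an iterated extension of the complexes $\nu_{\lambda*}\SA_\lambda$. Lemma~\ref{lem:exact} now shows that $h(\SA)$ is even, and that $h(\pH^n\SA)=0$ for odd $n$.

The local models at points of $\CM\smallsetminus V^G$ also have smaller representation spaces. So for odd $n$ the sheaf $\pH^n\SA$ is supported on the vector space $V^G$, where it is a shifted constant sheaf. The functor $h$ sends a nonzero such sheaf to a nonzero shifted constant sheaf on $(V^G)^K$. Hence $\pH^n\SA=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Over a field, combine Proposition~\ref{prop:even} with Theorem~\ref{thm:local}. For every prime $\ell$ there are exact sequences
\[
0\to\pH^n(\SA_\Z)/\ell\to\pH^n(\SA_{\F_\ell})\to\pH^{n+1}(\SA_\Z)[\ell]\to0,
\]
where $[\ell]$ denotes the kernel of $\ell$. Taking $n$ odd shows that $\pH^n(\SA_\Z)=0$ and that $\pH^{n+1}(\SA_\Z)$ is torsion-free. Taking $n$ even gives base change to $\F_\ell$. Extension of scalars from $\Z$ to $\Q$ and between fields is t-exact.
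\end{proof}

Convolutions of torsion-free perverse sheaves are perverse, since this can be tested modulo primes. So the Hall product restricts to $\SB_R\boxdot\SB_R\to\SB_R$. Two morphisms to the torsion-free sheaf $\SB_\Z$ that agree over $\Q$ are equal. Therefore $\SB_\Z$ is associative, and so is $\SB_k=\SB_\Z\otimes k$.

\begin{corollary}\label{cor:HN}
Let $\mathfrak U$ be a locally closed union of Harder--Narasimhan strata in a stack of $\Pi_Q$-modules. Then $\JH_*(\BD k_{\mathfrak U})[-v]$ is even and lies in $\pD^{\geq0}$. The class of its $\pH^0$ in the Grothendieck group is the sum of the corresponding classes for the strata. The class for one stratum is the $\boxdot$-product of the classes for its semistable factors.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:even} to the stacks $\FZ_\lambda$ of case (b), which are products of semistable stacks, and use Lemmas~\ref{lem:strata} and~\ref{lem:exact}.
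\end{proof}

\section{Freeness over the integers}\label{sec:free}

From now on all categories and quivers are totally negative. The coefficients are a field $k$ until \S\ref{sec:endfree}.

\subsection{Reduction to the surjectivity of $\epsilon$}
Let $\CM^{\geq r}$ be the closed locus of semisimple objects of length at least $r$. Let $j_r\colon O_r\to\CM^{\geq r}$ be the inclusion of the open subset of sums of $r$ pairwise non-isomorphic simple objects. By (F3), $\HO^0_y(\nabla)=\HO^1_y(\nabla)=0$ when $y$ is not simple. So \eqref{eq:kunneth} gives
\begin{equation}\label{eq:power}
\HO^0_x(\nabla^{\boxdot r})=\HO^1_x(\nabla^{\boxdot r})=0\quad\text{for }x\notin O_r.
\end{equation}
In other words, $\nabla^{\boxdot r}=\pj_{r*}j_r^*\nabla^{\boxdot r}$.

\begin{proposition}\label{prop:reduction}
Let $a\neq0$ be a class. Suppose that $\epsilon_b$ is surjective whenever $a=b+c$ with $b,c\neq0$. Then $\ker\epsilon_a=\SI^2_a$, and multiplication induces isomorphisms $(\nabla^{\boxdot r})_a\cong(\SI^r/\SI^{r+1})_a$ for all $r\geq2$.
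\end{proposition}

\begin{proof}
Let $F^r\subseteq\SB$ be the largest subobject supported on $\CM^{\geq r}$. Then $F^1=\SI$ and $\SI^r\subseteq F^r$. On $O_r$, both $\SI^{\boxdot r}$ and $F^r$ are shifted local systems. By Corollary~\ref{cor:basis}, multiplication identifies them. On $O_r$ the map $\epsilon^{\boxdot r}$ is also an isomorphism. So adjunction gives a morphism
\[
\epsilon_r\colon F^r\to\pj_{r*}j_r^*F^r\cong\nabla^{\boxdot r},\qquad \epsilon_1=\epsilon.
\]
Its composite with $\SI^{\boxdot r}\to F^r$ is $\epsilon^{\boxdot r}$, because the two agree on $O_r$.

The kernel of $\epsilon_r$ is $F^{r+1}$. Otherwise its support would have an open stratum consisting of points of length $r$ outside $O_r$. Such points have a repeated summand, which contradicts (F2) and \eqref{eq:repeated}.

In degree $a$ and for $r\geq2$, the map $\epsilon^{\boxdot r}$ is surjective by hypothesis. Hence $F^r/F^{r+1}\cong\nabla^{\boxdot r}$ and $F^r=\SI^r+F^{r+1}$. Since $F^r_a=0$ for large $r$, descending induction gives $F^r_a=\SI^r_a$ for $r\geq2$.
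\end{proof}

The morphism $\epsilon$ is defined in terms of $\JH$ alone, so its surjectivity can be checked in local models.

\begin{theorem}\label{thm:surj}
For every totally negative quiver and every $d\neq0$, the morphism $\epsilon_d\colon\SB_d\to\nabla_d$ is surjective.
\end{theorem}

We prove this by induction on $\dim V_d$, over all totally negative quivers at once. We may assume that $d$ has full support and that $|d|\geq2$. By induction $\epsilon_b$ is surjective for $0<b<d$. Also by induction, applied to the local models, $\CK=\coker\epsilon_d$ is supported on $V^G$. So $\CK$ is a shifted constant sheaf on $V^G$, and we must show that it vanishes.

\subsection{Thin dimension vectors}\label{sec:thin}
Suppose that $d$ is thin. Take the weights $w_\alpha$ to be distinct powers of $2$. We claim that $\CM^0=\{0\}$. The invariant functions are generated by the products $\alpha\alpha^*$ and by the monomials that run once round a circuit of the underlying graph, loops included. The circuit monomials have nonzero weight, so they vanish on $\CM^0$. The moment map equations say that the numbers $\alpha\alpha^*$ form a $1$-cycle on the graph. If this cycle were nonzero, its support would contain a circuit, and the corresponding monomial would be nonzero. This proves the claim.

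By Lemma~\ref{lem:exact}, $h$ is an exact functor to vector spaces and $\dim\FM^+\leq v/2$. The morphism $\epsilon_d$ is obtained by applying $\pH^0$ to $\SA\to j_*j^*\SA$. So $h(\epsilon_d)$ is the restriction map
\[
\HBM_v(\FM^+)\to\HBM_v\big(\FM^+\cap\JH^{-1}(\CM^s)\big).
\]
Both groups have bases given by the irreducible components of dimension $v/2$, so this map is onto. Hence $h(\CK)=0$, and $\CK=0$.

\subsection{Dimension vectors that are not thin}\label{sec:nonthin}
Suppose that $d$ is not thin, and let $J=\{i:d_i=1\}$. All costalks below are taken at the origins $0\in\CM_b$.

\subsubsection{A quotient of the BPS algebra}
For $b\leq d$, let $\FM^\circ_b\subseteq\FM_b$ be the open substack of modules with no nonzero submodule supported on $J$. Put
\[
\SA^\circ_b=\JH_*(\BD k_{\FM^\circ_b})[(b,b)],\qquad\SC_b=\pH^0(\SA^\circ_b).
\]
Then $\SC_b=0$ if $b\neq0$ is supported on $J$. For the slope function $b\mapsto\sum_{i\in J}b_i/|b|$, the stack $\FM^\circ_b$ is the union of the Harder--Narasimhan strata all of whose slopes are less than $1$. The semistable modules of slope $1$ are those supported on $J$. Corollary~\ref{cor:HN} therefore gives three facts:
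\begin{itemize}
\item $\SA^\circ_b$ is even;
\item the restriction map $\SB_b\to\SC_b$ is surjective;
\item $[\SB]=[\SB^J][\SC]$ in the Grothendieck ring, in degrees at most $d$, where the superscript $J$ denotes the part in degrees supported on $J$.
\end{itemize}
Submodules of modules in $\FM^\circ$ lie in $\FM^\circ$. So the Hall product induces $\SA_b^\circ\boxdot\SA_c\to\SA^\circ_{b+c}$, and $\SC$ is a quotient of $\SB$ as a right module.

By evenness, the cone of $\SC_b\to\SA^\circ_b$ lies in $\pD^{\geq2}$. It is invariant under adding scalars to the loops, so its groups $\HO^n_0$ vanish for $n\leq1$. Together with Lemma~\ref{lem:dim}, this shows that for $b$ not thin
\begin{equation}\label{eq:Ccostalk}
\HO^0_0(\SC_b)=\HO^1_0(\SC_b)=0,\qquad\HO^2_0(\SC_b)\hookrightarrow\HO^2_0(\SA^\circ_b).
\end{equation}
The last group has a basis given by the irreducible components of the fibre over $0\in\CM_b$ that have dimension $D(0)-1$ and meet $\FM_b^\circ$.

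\subsubsection{Filtering the decomposable part}
Put $\SQ=\SI/\SI^2$. By Proposition~\ref{prop:reduction}, $\SQ_b=\nabla_b$ for $b<d$, and there is an exact sequence
\begin{equation}\label{eq:QK}
0\to\SQ_d\to\nabla_d\to\CK\to0.
\end{equation}
Simple modules of dimension $d$ lie in $\FM^\circ_d$, so $\epsilon_d$ factors through $\SC_d$. This gives an exact sequence
\begin{equation}\label{eq:CQ}
0\to\SC'\to\SC_d\to\SQ_d\to0,\qquad\SC'=\sum_{0<c<d}\SC_{d-c}\cdot\SB_c.
\end{equation}
Let $E_n\subseteq\SC'$ be the sum of the terms with $|c|\leq n$. If $|c|=n$, then $\SC_{d-c}\cdot\SI^2_c\subseteq E_{n-1}$ by associativity. So there are surjections
\begin{equation}\label{eq:graded}
\bigoplus_{0<c<d,\ |c|=n}\SC_{d-c}\boxdot\nabla_c\longrightarrow E_n/E_{n-1}.
\end{equation}

We claim that they are isomorphisms. Proposition~\ref{prop:reduction} gives $[\SB]=(1-[\SQ])^{-1}$ in degrees at most $d$, and hence $[\SB^J]=(1-[\SQ^J])^{-1}$. Therefore $[\SC](1-[\SQ])=1-[\SQ^J]$. In degree $d$ this reads
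\[
[\SC_d]=[\SQ_d]+\sum_{0<c<d}[\SC_{d-c}\boxdot\nabla_c].
\]
Perverse sheaves over a field have finite length, so comparison with \eqref{eq:CQ} proves the claim.

\subsubsection{The costalk in degree two}
Let $b+c=d$ with $b,c\neq0$. We compute $\HO^2_0(\SC_b\boxdot\nabla_c)$ using \eqref{eq:kunneth}. It vanishes if the supports of $b$ and $c$ meet, since then $e\geq4$. Suppose that they are disjoint and that $\SC_b\neq0$. Then $b$ is not supported on $J$, so it is not thin. By \eqref{eq:Ccostalk} the group equals $\HO^2_0(\SC_b)\otimes\HO^0_0(\nabla_c)$. This vanishes unless $0\in\CM_c$ is simple, that is, unless $c=1_i$ for some $i\in J$. By \eqref{eq:graded}, the first of the maps
\[
\bigoplus_{i\in J}\HO^2_0(\SC_{d-1_i})\longrightarrow\HO^2_0(\SC')\longrightarrow\HO^2_0(\SC_d)
\]
is therefore surjective. We show that the composite is injective.

Let $S_i$ be the nilpotent simple module at $i$. By \eqref{eq:Ccostalk}, it is enough to show that right multiplication by the classes $[\FM_{S_i}]$ gives an injection
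\[
\bigoplus_{i\in J}\HO^2_0(\SA^\circ_{d-1_i})\to\HO^2_0(\SA^\circ_d).
\]
By Lemma~\ref{lem:hecke}, this map sends the basis element given by a component $C$ to the class of $(C*S_i)\cap\FM^\circ_d$. A generic point of $C*S_i$ is a non-split extension of $S_i$ by some $M'\in\FM^\circ$. A simple submodule supported on $J$ would either lie in $M'$ or split the extension. So this point lies in $\FM^\circ_d$. By Lemma~\ref{lem:hecke}(2), distinct pairs $(i,C)$ give distinct components. Thus the map sends a basis injectively to a basis.

It follows that $\HO^2_0(\SC')\to\HO^2_0(\SC_d)$ is injective. Since $\HO^1_0(\SC_d)=0$, the sequence \eqref{eq:CQ} gives $\HO^1_0(\SQ_d)=0$. Since $\HO^0_0(\nabla_d)=0$, the sequence \eqref{eq:QK} gives $\HO^0_0(\CK)=0$. Hence $\CK=0$, and Theorem~\ref{thm:surj} is proved. \qed

\subsection{End of the proof of Theorem~\ref{thm:free}}\label{sec:endfree}
Over a field, Theorems~\ref{thm:local} and~\ref{thm:surj} show that $\epsilon$ is surjective for every totally negative category. Proposition~\ref{prop:reduction} then gives the result.

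Let $\ell$ be a prime. Since $j_*$ is left t-exact, the long exact sequence for multiplication by $\ell$ shows that $\ell$ acts injectively on $\nabla_\Z$ and that $\nabla_\Z/\ell\to\nabla_{\F_\ell}$ is injective. By Theorem~\ref{thm:even}, the surjection $\epsilon_{\F_\ell}$ factors as
\[
\SI_\Z/\ell\to\nabla_\Z/\ell\hookrightarrow\nabla_{\F_\ell}.
\]
So both arrows are onto. This proves the base change statement. It also shows that every prime acts surjectively on $\coker\epsilon_\Z$, which therefore vanishes.

The vanishing \eqref{eq:power} holds over $\Z$ because it holds modulo every prime. Both \eqref{eq:repeated} and Corollary~\ref{cor:basis} were proved over $\Z$. So the proof of Proposition~\ref{prop:reduction} applies over $\Z$ without change. \qed

\section{The characteristics in which the BPS algebra is free}\label{sec:primes}

We work over a field $k$. Let $\Delta=\pj_!k_{\CM^s}[\dim\CM^s]=\BD\nabla$, so that $\IC$ is the image of $\Delta\to\nabla$.

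\subsection{A contravariant form}
Let $r\geq2$, and fix $a_{ij}=a_{ji}\in k$ for distinct $i,j\in\{1,\dots,r\}$. For a subset $I$, put $n_I=\sum a_{ij}$, the sum running over the pairs $i<j$ in $I$. An \emph{ordering} is a total order on $\{1,\dots,r\}$ with least element $1$. For orderings $\sigma,\tau$ put
\[
M_{\sigma\tau}=\prod_{i\neq1}\ \sum_{j<_\sigma i,\ j<_\tau i}a_{ij}.
\]

\begin{lemma}\label{lem:det}
If $n_I\neq0$ whenever $|I|\geq2$, then $M$ is invertible. If $n_{\{1,\dots,r\}}=0$, then $M$ is singular.
\end{lemma}

\begin{proof}
For disjoint sets $I,I'$ and rational functions $\phi,\phi'$ in the variables $z_i$ indexed by $I$ and $I'$ respectively, put
\[
[\phi,\phi']=\phi\phi'\sum_{j\in I,\ i\in I'}\frac{a_{ij}}{z_i-z_j}.
\]
This bracket is antisymmetric and satisfies the Jacobi identity. Consider iterated brackets of the constant functions $1$ attached to the singletons. Those that involve all $r$ indices are spanned by the left-normed brackets starting at the index $1$, which are
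\[
\Psi_\tau=\prod_{i\neq1}\ \sum_{j<_\tau i}\frac{a_{ij}}{z_i-z_j}.
\]

For a tree $t$ on $I$ with oriented edges $e\colon e^-\to e^+$, let $\phi_t=\prod_e(z_{e^+}-z_{e^-})^{-1}$. Deleting $e$ leaves two trees $t_e^\pm\ni e^\pm$. Then
\[
\sum_{e}[\phi_{t_e^-},\phi_{t_e^+}]=n_I\,\phi_t,
\]
because the terms involving $a_{ij}$ telescope along the path from $j$ to $i$. If all $n_I\neq0$, induction on $|I|$ shows that every $\phi_t$ is a combination of iterated brackets. For trees on $\{1,\dots,r\}$, it is thus a combination of the $\Psi_\tau$.

Let $\Res_\sigma$ take the residues at $z_i=z_1$ successively, with $i\neq1$ running in the order $\sigma$. Orient trees away from $1$. Then $\Res_\sigma\phi_t$ is $1$ if every vertex follows its parent in $\sigma$, and $0$ otherwise. So $\Res_\sigma\Psi_\tau=M_{\sigma\tau}$. If $t$ is the path listing the vertices in the order $\rho$, then $\Res_\sigma\phi_t=\delta_{\sigma\rho}$. Hence $M$ has a right inverse.

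For the second claim, let $i$ be the last element of $\tau$. Then
\[
M_{\sigma\tau}=\Big(\sum_{j<_\sigma i}a_{ij}\Big)M^{(i)}_{\sigma\smallsetminus i,\,\tau\smallsetminus i},
\]
where $M^{(i)}$ is the matrix for the set with $i$ removed. So $M=P\cdot\bigoplus_{i\neq1}M^{(i)}$ for a square matrix $P$ whose row $\sigma$ has the entry $\sum_{j<_\sigma i}a_{ij}$ in column $(i,\sigma\smallsetminus i)$ and zeros elsewhere. Every row of $P$ sums to $n_{\{1,\dots,r\}}$. If this is zero, then $P$ is singular.
\end{proof}

\subsection{Points without repeated summands}
Consider the local model at a sum of $r\geq2$ pairwise non-isomorphic simple objects $S_i$, and put $a_{ij}=-(S_i,S_j)$. We remove the smooth factor $V^G$. What remains is the thin moduli space $\CM$ of a quiver with $a_{ij}$ edges between $i$ and $j$ and no loops. For a perverse sheaf $\CF$ on it, let
\[
\iota_\CF\colon\HO^0(i_0^!\CF)\to\HO^0(i_0^*\CF)
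\]
be the natural map. Its source is the largest subobject of $\CF$ supported at $0$, and its target is the largest such quotient.

\begin{proposition}\label{prop:thinprimes}
If $n_I\neq0$ in $k$ whenever $|I|\geq2$, then $\nabla$ has no nonzero quotient supported at $0$. If $n_{\{1,\dots,r\}}=0$ in $k$, then $\iota_\SB$ is not injective.
\end{proposition}

\begin{proof}
Let $\FM^\circ$ be the open substack of modules in which every vertex has a path of nonzero arrows to the vertex $1$. It is the stable locus of a generic character. So $\FM^\circ=X\times\mathrm B\C^*$, where $X$ is smooth of dimension $N=v+2$ and $\pi\colon X\to\CM$ is projective and $N$-bounded. Put $\CN=\pi_*k_X[N]$. This is the sheaf $\pH^0(\JH_*(\BD k_{\FM^\circ})[-v])$. The map $\epsilon$ factors through the restriction $\SB\to\CN$, so $\CN\to\nabla$ is surjective.

The restriction $\SB\to\CN$ has a section. Indeed, for open $\mathfrak U\subseteq\FM$ we have
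\[
\Hom\big(\CN,\JH_*(\BD k_{\mathfrak U})[-v]\big)=\HBM_{2v+2}(X\times_\CM\mathfrak U).
\]
Since $\JH$ is $v$-bounded, $\dim(X\times_\CM\FM)\leq v+1$. So restriction from $\mathfrak U=\FM$ to $\mathfrak U=\FM^\circ$ is onto. Thus the truncation morphism $\CN\to\JH_*(\BD k_{\FM^\circ})[-v]$ lifts to $\CN\to\SA$, and this lift factors through $\SB$.

The map $\iota_\CN$ is the intersection form on the components of $\pi^{-1}(0)$ of dimension $N/2$; see \cite[\S3]{JMW}. These components are indexed by orderings. The component $C_\sigma$ is the locus where the only nonzero arrows point from later to earlier vertices, and it is a tower of projective bundles. We compute $C_\sigma\cdot C_\tau$ by localisation for the torus scaling the edges.

The fixed points in $C_\sigma\cap C_\tau$ are the spanning trees in which each vertex $i\neq1$ has a single nonzero arrow, to a vertex preceding it in both orderings. There are $M_{\sigma\tau}$ of them. At a tree $t$, the tangent space of $X$ has a pair of nonzero weights $\pm u_e$ for each edge $e\notin t$. The tangent space of $C_\sigma$ has the weights $\eta_\sigma(e)u_e$, where the sign $\eta_\sigma(e)$ records the direction that $\sigma$ gives to $e$. So $t$ contributes $(-1)^{N/2}\prod_{e\notin t}\eta_\sigma(e)\eta_\tau(e)$. The two signs agree on the edges of $t$. Writing $\eta_\sigma=\prod_e\eta_\sigma(e)$, we get
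\[
C_\sigma\cdot C_\tau=(-1)^{N/2}\eta_\sigma\eta_\tau M_{\sigma\tau}.
\]

If all $n_I\neq0$, then $\iota_\CN$ is surjective by Lemma~\ref{lem:det}. The map $\HO^0(i_0^*\CN)\to\HO^0(i_0^*\nabla)$ is onto, so $\iota_\nabla$ is surjective too. Its source is zero, which proves the first claim. If $n_{\{1,\dots,r\}}=0$, then $\iota_\CN$ is not injective. As $\CN$ is a summand of $\SB$, neither is $\iota_\SB$.
\end{proof}

\subsection{Points with repeated summands}\label{sec:repeated}

\begin{proposition}\label{prop:repeated}
Let $Q$ be totally negative and let $d$ be a dimension vector that is not thin, with $\prod_id_i!\neq0$ in $k$. If $\nabla_d=\IC_d$ on $U=\CM_d\smallsetminus V^G$, then $\nabla_d=\IC_d$.
\end{proposition}

\begin{proof}
By duality $\Delta|_U=\nabla|_U$, so the adjunction morphism $\Delta\to\SB$ gives $\nabla|_U\to\SB|_U$. By \eqref{eq:repeated} and (F3), this extends to a morphism $\gamma\colon\nabla\to\SB$, which is the identity on $\CM^s$. We construct below a morphism $\beta\colon\SB\to\BD\SB$ that is invertible on $\CM^s$. Then the composite
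\[
\nabla\xrightarrow{\gamma}\SB\xrightarrow{\beta}\BD\SB\xrightarrow{\BD\gamma}\Delta\to\nabla
\]
is invertible on $\CM^s$. By adjunction it is an automorphism of $\nabla$. So $\Delta\to\nabla$ is onto, as required.

Let $B\subseteq G$ be a Borel subgroup and put $f=\dim G/B$. Choose integers $\theta_{i,1}>\dots>\theta_{i,d_i}$ for each vertex $i$, with total sum zero and with no nonempty proper subcollection summing to zero. They define an ample linearisation for $G/\C^*$ on $V\times G/B$. By the Hilbert--Mumford criterion, semistability of a pair $(z,F)$ is tested on the proper nonzero subrepresentations of $z$, through the sum of the $\theta_{i,n}$ at which the induced flag jumps. These sums never vanish, so semistable pairs are stable. Their stabilisers in $G$ are unit groups of algebras, hence connected, and so consist of scalars. Every pair with $z$ simple is stable.

Let $\mathfrak n_F$ be the nilpotent radical of the Borel subalgebra of $F$. Define
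\[
W=\{(z,F)\text{ stable}:\mu(z)\in\mathfrak n_F\}/(G/\C^*),\qquad W_0=\{\mu(z)=0\}\subseteq W.
\]
The variety $W$ is a Hamiltonian reduction for a free action of $B/\C^*$. So it is smooth of dimension $m=v+2+2f$. The map $\rho\colon W_0\to\CM$ is projective. The flag provides a line bundle of weight one, which trivialises the $\C^*$-gerbe over $W_0$. This gives a smooth morphism $W_0\to\FM$ of relative dimension $f+1$, and smooth pullback defines
\[
\beta_0\colon\SB\to\SA\to\rho_*(\BD k_{W_0})[-m].
\]
The closed embedding $\kappa\colon W_0\to W$ gives $(\BD k_{W_0})[-m]=\kappa^!k_W[m]\to k_{W_0}[m]$. We let $\beta$ be the composite
\[
\SB\xrightarrow{\beta_0}\rho_*(\BD k_{W_0})[-m]\to\rho_*k_{W_0}[m]\xrightarrow{\BD\beta_0}\BD\SB.
\]

Over $\CM^s$ the map $\rho$ is a $G/B$-bundle, and $W_0$ is the transversal zero locus of the section $\mu$ of the bundle $\mathfrak n_F$. There the three arrows are pullback, multiplication by the Euler class of $\mathfrak n_F$, and integration along the fibres. On a fibre, $\mathfrak n_F$ is the cotangent bundle of $G/B$. Hence $\beta$ restricts to the scalar $\pm\chi(G/B)=\pm\prod_id_i!$, which is nonzero in $k$.
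\end{proof}

\subsection{Proof of Theorem~\ref{thm:primes}}
\emph{(1) implies (2).} Suppose that $\nabla/\IC$ is nonzero in some degree of $\Gamma$. Choose a point $x$ in a stratum that is open in its support, and pass to the local model at $x$. Since the strata there are conical, $\nabla/\IC$ is nonzero and supported on $V^G$.

If $x$ has no repeated summand, the numbers $n_I$ are the values of $n$ on summands of $x$. They are nonzero in $k$ by (1), which contradicts Proposition~\ref{prop:thinprimes}. Suppose instead that $x$ has a repeated summand. If $k$ has characteristic $\ell>0$, then
\[
n(S^{\oplus\ell})=\ell(\ell-1)(g(S)-1)=0\quad\text{in }k
\]
for every simple $S$. So (1) forces all multiplicities in $x$ to be less than $\ell$. In any characteristic, Proposition~\ref{prop:repeated} therefore applies and gives a contradiction.

\emph{(2) implies (3).} By duality $\Delta=\IC=\nabla$ in the degrees of $\Gamma$. So the adjunction morphism $\Delta\to\SB$ is a section of $\epsilon$ in these degrees. By Theorem~\ref{thm:free}, the induced map $\Free(\IC)\to\SB$ is an isomorphism on associated graded objects in the degrees of $\Gamma$. The filtrations are finite in each degree, so it is an isomorphism there.

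\emph{(3) implies (4).} This is clear.

\emph{(4) implies (1).} A free generating sheaf is isomorphic to $\SI/\SI^2=\nabla$. So $\SB\cong\bigoplus_t\nabla^{\boxdot t}$ in the degrees of $\Gamma$. Suppose that $n(x)=0$ in $k$, where $x$ has length $r\geq2$ and class in $\Gamma$. Every simple object moves in a positive-dimensional family, so we may deform the summands of $x$ and assume that $x\in O_r$. This changes neither the class of $x$ nor $n(x)$.

Near $x$, the summand $\nabla^{\boxdot r}$ is a shifted local system on the stratum of $x$. By \eqref{eq:power}, the other summands have $\HO^0_x=0$. Hence $\iota_\SB$ is injective in the local model at $x$. This contradicts Proposition~\ref{prop:thinprimes}. \qed

\end{document}
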